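\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\h}{{\rm h}}
\newcommand{\ve}{{\rm v}}
\newcommand{\nh}{\nabla_{\rm h}}
\newcommand{\Dh}{\Delta_{\rm h}}
\newcommand{\uh}{u^{\rm h}}
\newcommand{\dH}{\dot H}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[One-component criteria with partial viscosity]
{On one-component regularity criteria for the 3-D Navier-Stokes system with partial viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a smooth solution of the 3-D Navier-Stokes system with only horizontal viscosity, and assume that it blows up at a finite time $T^*$. We prove that no component of $u$ remains smooth up to $T^*$. For every non-vertical unit vector $\sigma$, the critical quantity $\int_0^{T^*}\|u\cdot\sigma\|^2_{\dH^{3/2}}dt$ is infinite, as it is with full viscosity. The vertical component is unbounded in $L^2_{\ve}(H^s_\h)$ for every $s>3$. For the system with only vertical viscosity, we prove that blow-up implies the critical condition $\int_0^{T^*}\bigl(\|u^3\|^2_{\dH^{3/2}}+\|\nabla u^3\|_{L^\infty}\bigr)dt=\infty$.
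\end{abstract}

\maketitle

\section{Introduction}

This paper studies whether one component of the velocity controls the regularity of an incompressible flow when the viscosity acts only in some directions. We consider on $\R^+\times\R^3$ the anisotropic Navier-Stokes system
\begin{equation}\label{ANS}
\pa_tu+u\cdot\nabla u-\Dh u+\nabla p=0,\qquad \dive u=0,\qquad u|_{t=0}=u_0,
\end{equation}
where $\Dh=\pa_1^2+\pa_2^2$, and the system with only vertical viscosity
\begin{equation}\label{VNS}
\pa_tu+u\cdot\nabla u-\pa_3^2u+\nabla p=0,\qquad \dive u=0,\qquad u|_{t=0}=u_0.
\end{equation}
System \eqref{ANS} is a standard model for geophysical fluids. It is globally well posed for small data \cite{CDGG,Pa}. For large data, global regularity is unknown for both systems.

Two properties of the classical Navier-Stokes system survive. Smooth solutions of \eqref{ANS} satisfy the energy identity
\begin{equation}\label{energy}
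\|u(t)\|_{L^2}^2+2\int_0^t\|\nh u(t')\|_{L^2}^2\,dt'=\|u_0\|_{L^2}^2,
\end{equation}
and those of \eqref{VNS} satisfy it with $\pa_3$ in place of $\nh=(\pa_1,\pa_2)$. Both systems are also invariant under the scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$. Quantities preserved by this scaling are called critical.

With full viscosity, one-component criteria go back to Neustupa and Penel \cite{NP}. In Lebesgue and Lorentz spaces they were developed in \cite{KZ,ChW,WWZ}, among many other works. In critical Sobolev spaces one has the following theorem, due to Chemin and Zhang \cite{CZ} for $4<q<6$, to Chemin, Zhang and Zhang \cite{CZZ} for $4<q<\infty$, and in this form to Han, Lei, Li and Zhao \cite{HLLZ}.

\begin{thm}\label{thm0}
Let $u$ solve the classical Navier-Stokes system with $u_0\in\dH^{1/2}$ and $\curl u_0\in L^r$ for some $r\in\,]1,2[$. If its lifespan $T^*$ is finite, then for every unit vector $\sigma$ and every $q\in[2,\infty[$,
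\[
\int_0^{T^*}\|u(t)\cdot\sigma\|^q_{\dH^{\frac12+\frac2q}}\,dt=\infty .
\]
\end{thm}

For time-dependent directions and for Besov refinements, see \cite{LZ2,LYZ,GXZ}. All these works use dissipation in the three directions. So do the global existence results for large vertical viscosity in \cite{LZ1,PZ}. To our knowledge, no one-component criterion is known for \eqref{ANS} or \eqref{VNS}, however smooth the component is assumed to be. Our purpose is to prove such criteria, with no smallness or symmetry assumption.

Throughout, $u_0$ is a divergence free vector field in $H^\infty=\bigcap_sH^s(\R^3)$, and $T^*$ is the lifespan of the smooth solution. Our first result covers every component of the solution of \eqref{ANS}.

\begin{thm}\label{thm1}
Let $u$ be the solution of \eqref{ANS}, and assume $T^*<\infty$.
\begin{itemize}
\item[(i)] For every unit vector $\sigma\neq(0,0,\pm1)$,
\begin{equation}\label{crit1}
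\int_0^{T^*}\|u(t)\cdot\sigma\|^2_{\dH^{3/2}}\,dt=\infty .
\end{equation}
\item[(ii)] For every $s>3$,
\begin{equation}\label{crit2}
\limsup_{t\to T^*}\|(1-\Dh)^{s/2}u^3(t)\|_{L^2}=\infty .
\end{equation}
\end{itemize}
In particular, $\limsup_{t\to T^*}\|u(t)\cdot\sigma\|_{H^s}=\infty$ for every unit vector $\sigma$ and every $s>3$.
\end{thm}

The second result shows that one viscous direction is enough.

\begin{thm}\label{thm2}
Let $u$ be the solution of \eqref{VNS}, and assume $T^*<\infty$. Then
\begin{equation}\label{crit3}
\int_0^{T^*}\Bigl(\|u^3(t)\|^2_{\dH^{3/2}}+\|\nabla u^3(t)\|_{L^\infty}\Bigr)dt=\infty .
\end{equation}
\end{thm}

The quantities in \eqref{crit1} and \eqref{crit3} are critical, and \eqref{crit1} is exactly the case $q=2$ of Theorem \ref{thm0}. We do not treat the exponents $q>2$. The norm in \eqref{crit2} is not critical, but it contains no vertical derivative.

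We end this section with some notation. We write $x=(x_\h,x_3)$ and $u=(\uh,u^3)$. The norm of $L^2(\R^3)$ is denoted by $\|\cdot\|$, and $L^q_\ve(B_\h)$ means $L^q(\R_{x_3};B(\R^2))$. The space $L^q(]0,T^*[;B)$ is written $L^q_T(B)$. The symbol $A\lesssim B$ means $A\le CB$. Constants may depend on $u_0$, $T^*$, $\sigma$, $s$ and the norms of the controlled component that are assumed finite. They never depend on time, on a frequency cut-off, or on the exponent $m$ used below.

\section{Scheme of the proof and organization of the paper}

We first put Theorem \ref{thm1}(i) and Theorem \ref{thm2} in a common form. Let $\Pi$ be the horizontal plane and $\sigma\ne(0,0,\pm1)$. Choose a direct orthonormal frame whose third vector is $\sigma$ and whose second vector spans the line $\Pi\cap\sigma^\perp$. In this frame, $\Pi$ is spanned by $(0,1,0)$ and $(a,0,1)$ for some $a\in\R$. Thus \eqref{ANS} becomes
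\begin{equation}\label{sys}
\pa_tu+u\cdot\nabla u-\kappa\pa_2^2u-\mu D^2u+\nabla p=0,\qquad\dive u=0,
\end{equation}
where
\[
D=\pa_3+a\pa_1,\qquad \mu=(1+a^2)^{-1},
\]
and $\kappa=1$. We call this \emph{Case A}. System \eqref{VNS} is \eqref{sys} with $\kappa=a=0$, which we call \emph{Case B}. In both cases the controlled component is $u^3$, and the energy identity gives $u\in L^\infty_T(L^2)$ and $Du\in L^2_T(L^2)$. Whenever we work with \eqref{sys}, the indices $\h$ and $\ve$ refer to the new frame.

The first step controls the derivatives orthogonal to the controlled direction.

\begin{prop}\label{prop1}
Let $u$ solve \eqref{sys}, with $T^*<\infty$ and $u^3\in L^2_T(\dH^{3/2})$. In Case B, assume also that $\nabla u^3\in L^1_T(L^\infty)$. Set
\begin{equation}\label{XK}
X=\|\nh u\|,\qquad K^2=\kappa\|\pa_2\nh u\|^2+\mu\|D\nh u\|^2 .
\end{equation}
Then $X\in L^\infty(0,T^*)$ and $K\in L^2(0,T^*)$.
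\end{prop}

This is proved in Section 4. We start from the energy estimate for $\nh u$ and the cancellation used by Kukavica and Ziane \cite{KZ,KZ2}. The main term is $\int\nh u^3\,Du\,\nh u$. As in \cite{CZ,HLLZ}, the factor $Du$ is recovered from the dissipation by inverting a horizontal derivative. This uses only the viscosity along $D$ and costs the square root of a logarithm. We close with a logarithmic Gronwall argument, as is done for $q=2$ in \cite{HLLZ}.

In Case A, energy estimates then finish the proof. In Case B we must bound the vorticity in $L^1_T(L^\infty)$, as for the Euler equations. The key is the next proposition.

\begin{prop}\label{prop2}
In Case B, under the assumptions of Proposition \ref{prop1}, we have $\pa_3u\in L^\infty_T(L^\infty)$.
\end{prop}

Its proof, in Section 5, uses the unknown $\omega=\pa_1u^2-\pa_2u^1$ and the decomposition
\begin{equation}\label{hodge}
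\uh=\nh^\perp\Dh^{-1}\omega-\nh\Dh^{-1}\pa_3u^3,\qquad \nh^\perp=(-\pa_2,\pa_1),
\end{equation}
on which \cite{CZ} is based. We estimate $\omega$ and $\nabla u^3$ in $L^6$. The remaining derivative $\pa_3\uh$ is recovered from the one-dimensional heat semigroup, so its stretching never has to be estimated.

For Theorem \ref{thm1}(ii) this approach fails, since no viscosity acts across the planes orthogonal to the controlled direction. We use the third equation of \eqref{ANS} instead, as a formula for $\pa_3p$. It shows that, up to a vertical average, the pressure is made of terms containing $u^3$. After a change of unknown, the system has the structure of the primitive equations with a force.

\begin{prop}\label{prop3}
Let $u$ solve \eqref{ANS}, with $T^*<\infty$ and $u^3\in L^\infty_T(L^2_\ve(H^s_\h))$ for some $s>3$. Then
\[
\|u(t)\|_{L^m}\le C\sqrt m\qquad\text{for all } t<T^*\text{ and } m\in[4,\infty[.
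\]
\end{prop}

This is proved in Section 6. Once the reduction is made, we follow the method of Cao and Titi \cite{CT} and of Cao, Li and Titi \cite{CLT} for the primitive equations. The use of the growth of $L^m$ norms comes from \cite{CW13,CLT}. Section 3 collects the inequalities we need, and Section 7 deduces the theorems from the three propositions.

\section{Preliminaries}

\subsection{Local theory}
In \eqref{ANS}, \eqref{VNS} and \eqref{sys}, the viscous operator has constant coefficients and is non-positive on every $H^s$. The $H^s$ energy method for the Euler equations therefore applies unchanged; see \cite{BKM} and \cite[Chapter 3]{MB}. It gives a unique maximal solution, which belongs to $C^1([0,T^*[;H^s)$ for all $s$, and the Beale-Kato-Majda criterion
\begin{equation}\label{BKM}
T^*<\infty\quad\Longrightarrow\quad\int_0^{T^*}\|\curl u(t)\|_{L^\infty}\,dt=\infty .
\end{equation}
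The pressure $p=\sum_{i,j}(-\Delta)^{-1}\pa_i\pa_j(u^iu^j)$ has the same regularity. This justifies all the computations below.

\subsection{Some anisotropic inequalities}
In this subsection, functions belong to $H^\infty(\R^3)$. The first lemma is the classical trace inequality. It is used for the same purpose in \cite{GXZ}.

\begin{lem}\label{trace}
We have $\|\nh f\|_{L^\infty_\ve(L^2_\h)}\lesssim\|f\|_{\dH^{3/2}}$.
\end{lem}

\begin{proof}
Since $\int_\R|\xi|^{-3}d\xi_3=2|\xi_\h|^{-2}$, the Cauchy-Schwarz inequality gives
\[
|\xi_\h|^2\Bigl(\int_\R|\widehat f|\,d\xi_3\Bigr)^2\le2\int_\R|\xi|^3|\widehat f|^2\,d\xi_3 .
\]
Integrate in $\xi_\h$ and apply Plancherel's theorem on each horizontal plane.
\end{proof}

The next inequalities are of the type introduced in \cite{CW11}.

\begin{lem}\label{trilin}
We have
\begin{align}
\|h\|^2_{L^\infty_\ve(L^2_\h)}&\le2\|h\|\,\|\pa_3h\|,\label{agmon}\\
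\int|fgh|\,dx&\lesssim\|h\|_{L^\infty_\ve(L^2_\h)}\bigl(\|f\|\,\|\pa_1f\|\,\|g\|\,\|\pa_2g\|\bigr)^{\frac12},\label{tri1}\\
\int|fgh|\,dx&\lesssim\bigl(\|f\|\,\|\pa_1f\|\,\|g\|\,\|\pa_2g\|\,\|h\|\,\|\pa_3h\|\bigr)^{\frac12}.\label{tri2}
\end{align}
\end{lem}

\begin{proof}
Inequality \eqref{agmon} follows by integrating $\pa_3(h^2)$. On each horizontal plane,
\[
\int f^2g^2\,dx_\h\le\int\sup_{x_1}f^2\,dx_2\int\sup_{x_2}g^2\,dx_1
\le4\|f\|_{L^2_\h}\|\pa_1f\|_{L^2_\h}\|g\|_{L^2_\h}\|\pa_2g\|_{L^2_\h}.
\]
H\"older's inequality gives \eqref{tri1}, and \eqref{tri2} follows from \eqref{agmon}.
\end{proof}

We shall apply these two lemmas after permuting the variables, and also in the variables $y=(x_1-ax_3,x_2,x_3)$, for which
\[
(\pa_{y_1},\pa_{y_2},\pa_{y_3})=(\pa_1,\pa_2,D).
\]
This change of variables preserves the norms of $L^q_\ve(L^r_\h)$ and replaces the $\dH^{3/2}$ norm by an equivalent one.

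We also need a version of the Brezis-Gallouet inequality \cite{BG}. Let $[f]_\theta$ denote the H\"older seminorm of order $\theta\in\,]0,1]$.

\begin{lem}\label{log}
For $\theta\in\{\frac12,1\}$ we have
\[
\|f\|_{L^\infty}\lesssim1+\|f\|_{L^\infty_\ve(H^1_\h)}\sqrt{\log(3+[f]_\theta)} .
\]
\end{lem}

\begin{proof}
For $N\ge3$, let $f_N$ be a smooth truncation of $f$ to the frequencies $|\xi_\h|\le N$. Then $\|f-f_N\|_{L^\infty}\lesssim N^{-\theta}[f]_\theta$. The Cauchy-Schwarz inequality in $\xi_\h$ gives $\|f_N\|_{L^\infty}\lesssim\sqrt{\log N}\,\|f\|_{L^\infty_\ve(H^1_\h)}$. Take $N=(3+[f]_\theta)^{1/\theta}$.
\end{proof}

\begin{lem}\label{embed}
With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, we have
\[
\int\langle\xi\rangle^{\frac14}|\widehat f(\xi)|\,d\xi\lesssim\|f\|_{H^1}+\|\nh f\|_{H^1}.
\]
\end{lem}

\begin{proof}
Apply the Cauchy-Schwarz inequality, noting that
\[
\int_{\R^3}\langle\xi\rangle^{-\frac32}\langle\xi_\h\rangle^{-2}d\xi\lesssim\int_{\R^2}\langle\xi_\h\rangle^{-\frac52}d\xi_\h<\infty .\qedhere
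\]
\end{proof}

\section{Proof of Proposition \ref{prop1}}

Set
\[
\alpha=\|u^3\|_{\dH^{3/2}},\qquad\beta=\|\nabla u^3\|_{L^\infty},\qquad\gamma=\|\nh u^3\|_{L^\infty_\ve(L^2_\h)} .
\]
Lemma \ref{trace}, and \eqref{agmon} in the variables $y$, give two bounds for $\gamma$:
\begin{equation}\label{gamma}
\gamma\lesssim\alpha,\qquad\gamma^2\lesssim XK .
\end{equation}
Let $w=(u^1-au^3,u^2)$. Then
\begin{equation}\label{w}
u\cdot\nabla=w\cdot\nh+u^3D,\qquad \dive_\h w=-Du^3 .
\end{equation}
Apply $\pa_k$ to \eqref{sys}, take the $L^2$ inner product with $\pa_ku$, and sum over $k=1,2$. This gives
\begin{equation}\label{Xid}
\frac12\frac d{dt}X^2+K^2=-I-J,
\end{equation}
where
\[
I=\sum_{k,\ell=1}^2\int\pa_kw^\ell\,(\pa_\ell u\cdot\pa_ku)\,dx,\qquad
J=\sum_{k=1}^2\int\pa_ku^3\,(Du\cdot\pa_ku)\,dx .
\]

\smallskip\noindent\emph{Estimate of $I$.}
Let $G$ be the $2\times2$ matrix with entries $G_{k\ell}=\pa_kw^\ell$. The identity $G^2=(\tr G)G-(\det G){\rm Id}$ and \eqref{w} yield
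\[
\sum_{k,\ell=1}^2\pa_kw^\ell\,(\pa_\ell w\cdot\pa_kw)=G^2:G=-Du^3\,\bigl(|G|^2-\det G\bigr).
\]
Since $u=(w,0)+u^3(a,0,1)$, the rest of the integrand of $I$ is bounded by
\[
C\sum_{k,\ell=1}^2|\pa_kw^\ell|\bigl(|\pa_\ell u^3||\pa_ku|+|\pa_ku^3||\pa_\ell u|\bigr).
\]
If $k$ or $\ell$ equals $2$, each product in the parentheses contains $\pa_2u^3$ or $\pa_2u$. If $k=\ell=1$, we use $|\pa_1w^1|\le|\pa_2u^2|+|Du^3|$. Therefore
\begin{equation}\label{Ibound}
|I|\lesssim\int\bigl(|\pa_2u^3|+|Du^3|\bigr)|\nh u|^2dx+\int|\nh u^3||\pa_2u||\nh u|\,dx .
\end{equation}
In Case B this gives $|I|\lesssim\beta X^2$.

In Case A, Lemma \ref{trace} on the planes $y_1={\rm const}$ shows that
\[
\sup_{y_1}\|(\pa_2u^3,Du^3)\|_{L^2(dy_2dy_3)}\lesssim\alpha .
\]
By \eqref{tri1} with the roles of $y_1$ and $y_3$ exchanged, the first integral in \eqref{Ibound} is at most $C\alpha XK$. By \eqref{tri1} with $f=\pa_2u$, $g=\nh u$ and $h=\nh u^3$, the second is at most $C\gamma XK$. Hence, in both cases,
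\begin{equation}\label{Iest}
|I|\le\frac1{16}K^2+C\bigl(\alpha^2+(1-\kappa)\beta\bigr)X^2 .
\end{equation}

\smallskip\noindent\emph{Estimate of $J$.}
Put $N=3+\gamma$ in Case A and $N=3+\beta$ in Case B. In both cases $N\in L^1(0,T^*)$. Write $Du=g_0+g_1+g_2$ by restricting the Fourier transform to the regions $|\xi_\h|\le1$, $1<|\xi_\h|\le N$ and $|\xi_\h|>N$. The Cauchy-Schwarz inequality in $\xi_\h$ gives
\[
\|g_0\|_{L^2_\ve(L^\infty_\h)}\lesssim\|Du\|,\qquad
\|g_1\|_{L^2_\ve(L^\infty_\h)}\lesssim K\sqrt{\log N}.
\]
So the contribution of $g_0+g_1$ to $J$ is at most
\[
C\gamma X\bigl(\|Du\|+K\sqrt{\log N}\bigr).
\]
For the high frequencies we have $\|g_2\|\lesssim K/N$ and $\|\pa_1g_2\|\lesssim K$. In Case B their contribution is at most $C\beta XK/N\lesssim XK$. In Case A, \eqref{tri1} with $f=g_2$, $g=\nh u$ and $h=\nh u^3$ bounds it by
\[
C\gamma N^{-\frac12}X^{\frac12}K^{\frac32}\lesssim(\gamma X)^{\frac12}K^{\frac32}.
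\]
Young's inequality now gives, in both cases,
\begin{equation}\label{Jest}
|J|\le\frac3{16}K^2+C\bigl(\|Du\|^2+X^2+\gamma^2X^2\log N\bigr).
\end{equation}

\smallskip\noindent\emph{The logarithm.}
Let $E=3+X^2$. At times when $N\le E^4$, the first bound in \eqref{gamma} gives
\[
C\gamma^2X^2\log N\lesssim\alpha^2E\log E .
\]
At times when $N>E^4$, we have $X^6\le N^{3/4}$, and the second bound in \eqref{gamma} gives
\[
C\gamma^2X^2\log N\le C'X^3K\log N\le\frac14K^2+C''N^{\frac34}(\log N)^2\le\frac14K^2+C'''N .
\]
Inserting these bounds, \eqref{Iest} and \eqref{Jest} into \eqref{Xid}, we obtain
\[
\frac{dE}{dt}+K^2\lesssim\bigl(\alpha^2+\|Du\|^2+N\bigr)E\log E .
\]
The factor in parentheses belongs to $L^1(0,T^*)$. Hence $\log\log E$ is bounded on $[0,T^*[$, and a further integration gives $K\in L^2(0,T^*)$. \qed

\section{Proof of Proposition \ref{prop2}}

Here $D=\pa_3$, and $\beta=\|\nabla u^3\|_{L^\infty}$ belongs to $L^1(0,T^*)$. Set
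\[
Y=\Bigl(3^6+\|\omega\|_{L^6}^6+\sum_{k=1}^3\|\pa_ku^3\|_{L^6}^6\Bigr)^{\frac16},\qquad Z=\|\pa_3u\|_{L^6}.
\]
Let $\overline Y(t)$ and $\overline Z(t)$ be their suprema over $[0,t]$. By \eqref{hodge} and the boundedness of the Riesz transforms on $L^6(\R^2)$,
\begin{equation}\label{gradY}
\|\nh u\|_{L^6}\lesssim Y,\qquad\|\nabla u\|_{L^6}\lesssim Y+Z .
\end{equation}

\smallskip\noindent\emph{Estimate of $Y$.}
From \eqref{VNS} we get
\begin{align}
(\pa_t+u\cdot\nabla-\pa_3^2)\,\omega&=\omega\,\pa_3u^3+\pa_2u^3\pa_3u^1-\pa_1u^3\pa_3u^2,\label{omega}\\
(\pa_t+u\cdot\nabla-\pa_3^2)\,\pa_ku^3&=-\pa_ku\cdot\nabla u^3-\pa_k\pa_3(-\Delta)^{-1}(q_1+q_2),\label{du3}
\end{align}
where
\[
q_1=\sum_{i,j=1}^2\pa_iu^j\pa_ju^i,\qquad q_2=2\,\pa_3\uh\cdot\nh u^3+(\pa_3u^3)^2 .
\]
Apart from the term containing $q_1$, the right-hand sides are bounded in $L^6$ by $C\beta(Y+Z)$. For that term, we take the factor $\beta$ from the test function:
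\[
\int|\pa_ku^3|^5\,\bigl|\pa_k\pa_3(-\Delta)^{-1}q_1\bigr|\,dx\lesssim\beta\,\|\pa_ku^3\|_{L^6}^4\|q_1\|_{L^3}\lesssim\beta Y^6 .
\]
Multiplying \eqref{omega} by $\omega^5$ and \eqref{du3} by $(\pa_ku^3)^5$, and integrating, we find
\begin{equation}\label{Yode}
\frac{dY}{dt}\lesssim\beta\,(Y+Z).
\end{equation}

\smallskip\noindent\emph{Estimate of $Z$.}
Let $\rho=1+\|u\|_{L^\infty_\ve(H^1_\h)}$. By \eqref{agmon}, $\rho^2\lesssim1+\|u\|\,\|\pa_3u\|+XK$. The energy identity and Proposition \ref{prop1} therefore give $\rho\in L^4(0,T^*)$. Lemma \ref{log} and Morrey's inequality $[u]_{1/2}\lesssim\|\nabla u\|_{L^6}$ yield
\begin{equation}\label{sup}
\|u\|_{L^\infty}\lesssim\rho\sqrt{\log(Y+Z)},\qquad\|u^3\|_{L^\infty}\lesssim\rho\sqrt{\log(3+\beta)} .
\end{equation}
Since $\sqrt{\log(3+\beta)}\in L^{12}(0,T^*)$, it follows that $u^3\in L^3_T(L^\infty)$.

Let $\mathbb P$ be the Leray projector. Duhamel's formula reads
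\begin{equation}\label{duhamel}
u(t)=e^{t\pa_3^2}u_0-\int_0^te^{(t-t')\pa_3^2}\,\mathbb P\bigl(\uh\cdot\nh u+u^3\pa_3u\bigr)(t')\,dt' .
\end{equation}
On $L^6$, the projector $\mathbb P$ is bounded and $\pa_3e^{t\pa_3^2}$ has norm at most $Ct^{-1/2}$. Hence
\[
Z(t)\lesssim1+\int_0^t(t-t')^{-\frac12}\bigl(\|u\|_{L^\infty}Y+\|u^3\|_{L^\infty}Z\bigr)(t')\,dt' .
\]
Fix $T<T^*$. We use \eqref{sup} and H\"older's inequality, with exponents $(\frac43,4)$ for the first term and $(\frac{12}7,3,12)$ for the second. For $t\le T$ this gives
\[
Z(t)\lesssim\overline Y(T)\sqrt{\log\bigl(\overline Y(T)+\overline Z(T)\bigr)}+\Bigl(\int_0^tZ^{12}\,dt'\Bigr)^{\frac1{12}},
\]
with a constant independent of $T$. Raise this to the twelfth power and apply Gronwall's lemma. The ratio $r=\overline Z(T)/\overline Y(T)$ then satisfies
\[
r^2\lesssim\log\overline Y(T)+\log(1+r).
\]
As $\log(1+r)\le r$ and $\log\overline Y\ge1$, we deduce that
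\begin{equation}\label{ZY}
\overline Z\lesssim\overline Y\sqrt{\log\overline Y}\qquad\text{on }[0,T^*[ .
\end{equation}

By \eqref{Yode} and \eqref{ZY},
\[
\overline Y(t)\le Y(0)+C\int_0^t\beta\,\overline Y\log\overline Y\,dt' .
\]
Since $\beta$ is integrable, $\overline Y$ is bounded, and then so is $\overline Z$. Thus $\nabla u\in L^\infty_T(L^6)$. Together with the energy bound, this gives $u\in L^\infty_T(L^\infty)$, and hence $u\cdot\nabla u\in L^\infty_T(L^6)$.

\smallskip\noindent\emph{The $L^\infty$ bound.}
Let ${\rm Id}=S_0^\ve+\sum_{j\ge0}\Delta_j^\ve$ be a Littlewood-Paley decomposition in $x_3$. The operator $\Delta_j^\ve e^{t\pa_3^2}$ has norm at most $Ce^{-c4^jt}$ on $L^6$; see \cite[Lemma 2.4]{BCD}. By \eqref{duhamel} and the bounds just proved, we have uniformly in time
\[
\|\Delta_j^\ve u\|_{L^6}\lesssim4^{-j},\qquad\|\nh\Delta_j^\ve u\|_{L^6}\lesssim1 .
\]
Bernstein's inequality in $x_3$ and the Gagliardo-Nirenberg inequality in $x_\h$ give
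\[
\|\pa_3\Delta_j^\ve u\|_{L^\infty}\lesssim2^{\frac{7j}6}\|\Delta_j^\ve u\|_{L^6_\ve(L^\infty_\h)}
\lesssim2^{\frac{7j}6}\|\Delta_j^\ve u\|_{L^6}^{\frac23}\|\nh\Delta_j^\ve u\|_{L^6}^{\frac13}\lesssim2^{-\frac j6}.
\]
Finally, $\|\pa_3S_0^\ve u\|_{L^\infty}\lesssim\|u\|_{L^\infty}$. Summing over $j$ proves the proposition. \qed

\section{Proof of Proposition \ref{prop3}}

In this section $u$ solves \eqref{ANS}, and $*$ denotes convolution in $x_3$. Let
\[
\chi(x_3)=\tfrac12e^{-|x_3|},\qquad\eta(x_3)=\operatorname{sgn}(x_3)\,\chi(x_3).
\]
Both kernels have norm at most $1$ in every $L^q(\R)$. Since $\eta'=\delta_0-\chi$, we have
\begin{equation}\label{split}
h=\chi*h+\eta*\pa_3h\qquad\text{for all }h\in H^\infty .
\end{equation}

\smallskip\noindent\emph{A change of unknown.}
Define
\[
\phi=\eta*u^3,\qquad v=\uh-\nh\phi .
\]
Changing the velocity by a gradient is in the spirit of the impulse formulation \cite{Os}. The third equation of \eqref{ANS} can be written
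\[
\pa_3p=-(\pa_t-\Dh)u^3-\uh\cdot\nh u^3-\tfrac12\pa_3(u^3)^2 .
\]
Applying \eqref{split} to $p$ and to $(u^3)^2$, we get
\[
p=\chi*\bigl(p+\tfrac12(u^3)^2\bigr)-\tfrac12(u^3)^2-(\pa_t-\Dh)\phi-\eta*(\uh\cdot\nh u^3).
\]
We insert this in the equation for $\uh$ and use $\pa_3\phi=u^3-\chi*u^3$. The result is
\begin{equation}\label{v}
\pa_tv+u\cdot\nabla v-\Dh v=f+g,
\end{equation}
with
\begin{align*}
f&=-\chi*\bigl(\nh p+u^3\nh u^3\bigr)+\eta*\nh(\uh\cdot\nh u^3),\\
g&=u^3\,\nh(\chi*u^3)-(\uh\cdot\nh)\nh\phi .
\end{align*}
In \eqref{v} the pressure appears only through a vertical average.

\smallskip\noindent\emph{Bounds for $f$ and $g$.}
Let $\Lambda=(1-\Dh)^{1/2}$. Since $\pa_3u^3=-\dive_\h\uh$,
\[
\|\Lambda^{\frac{s-1}2}u^3\|^2_{L^\infty_\ve(L^2_\h)}\le2\|\Lambda^su^3\|\,\|\Lambda^{-1}\pa_3u^3\|\le2\|\Lambda^su^3\|\,\|u\|\lesssim1 .
\]
As $(s-1)/2>1$, the function $u^3$ is bounded. It follows that $\|\nh u^3\|_{L^4}^2\lesssim\|u^3\|_{L^\infty}\|\nh^2u^3\|\lesssim1$. By Young's inequality in $x_3$, the functions $\phi$ and $\chi*u^3$ are bounded in $L^2_\ve(H^s_\h)\cap L^\infty_\ve(H^s_\h)$. Since $H^s(\R^2)\subset W^{2,\infty}(\R^2)$, we conclude that
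\begin{equation}\label{coef}
u^3,\quad\nh\phi,\quad\nh^2\phi,\quad\nh(\chi*u^3)\quad\text{belong to }L^\infty_T(L^2\cap L^\infty).
\end{equation}
In particular, uniformly in $m\in[2,\infty]$,
\begin{equation}\label{gbound}
\|g\|_{L^m}\lesssim\|u\|_{L^m}\lesssim1+\|v\|_{L^m}.
\end{equation}

Set
\[
b=1+\|\nh u\|,\qquad W=\bigl\||v||\nh v|\bigr\|,\qquad F=W+\|v\|_{L^4}+b .
\]
By \eqref{energy}, $b\in L^2(0,T^*)$. By \eqref{coef}, $\|v\|\lesssim1$ and $\|\nh v\|\lesssim b$. The formula for the pressure gives
\[
\|\nh p\|\lesssim\bigl\||u||\nh u|\bigr\|\lesssim W+\|v\|\,\|\nh^2\phi\|_{L^\infty}+\|v\|_{L^4}\|\nh u^3\|_{L^4}+\|\nh u\|\lesssim F .
\]
Moreover, $\|u^3\nh u^3\|\lesssim1$ and
\[
\|\nh(\uh\cdot\nh u^3)\|_{L^1_\ve(L^2_\h)}\lesssim\|u\|_{L^2_\ve(H^1_\h)}\|u^3\|_{L^2_\ve(H^s_\h)}\lesssim b .
\]
Young's inequality in $x_3$ then yields, uniformly in $m\in[2,\infty]$,
\begin{equation}\label{fbound}
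\|f\|_{L^m_\ve(L^2_\h)}\lesssim F .
\end{equation}

\smallskip\noindent\emph{The $L^4$ estimate.}
Multiply \eqref{v} by $|v|^2v$ and integrate. We use \eqref{gbound}, \eqref{fbound} with $m=\infty$, and the planar inequality $\|v\|_{L^6_\h}^3\lesssim\|v\|_{L^4_\h}^2\|\nh v\|_{L^2_\h}$. This gives
\begin{align*}
\frac14\frac d{dt}\|v\|_{L^4}^4+W^2&\le CF\|v\|_{L^4}^2\|\nh v\|+C\bigl(1+\|v\|_{L^4}^4\bigr)\\
&\le\frac12W^2+Cb^2\bigl(1+\|v\|_{L^4}^4\bigr).
\end{align*}
By Gronwall's lemma, $v\in L^\infty_T(L^4)$ and $W\in L^2(0,T^*)$. Hence
\begin{equation}\label{FL2}
F\in L^2(0,T^*).
\end{equation}

\smallskip\noindent\emph{The $L^m$ estimate.}
Let $m\ge4$, $\psi=|v|^{m/2}$ and $V=(1+\|v\|_{L^m}^m)^{1/m}$. Multiply \eqref{v} by $|v|^{m-2}v$ and integrate. Since $4(m-1)/m^2\ge3/m$, we get from \eqref{gbound}
\begin{equation}\label{Lm}
\frac1m\frac d{dt}V^m+\frac3m\|\nh\psi\|^2\le\int|f||v|^{m-1}dx+CV^m .
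\end{equation}
Put $q=4-4/m\in[3,4[$. The Gagliardo-Nirenberg inequality, whose constant is uniform for such $q$, gives on each horizontal plane
\[
\bigl\||v|^{m-1}\bigr\|_{L^2_\h}=\|\psi\|_{L^q_\h}^{q/2}\lesssim\|\psi\|_{L^2_\h}\|\nh\psi\|_{L^2_\h}^{1-\frac2m}.
\]
We apply H\"older's inequality in $x_3$, with $\frac1m+\frac12+(\frac12-\frac1m)=1$. Using \eqref{fbound} and $\|\psi\|\le V^{m/2}$, we find
\begin{align*}
\int|f||v|^{m-1}dx&\le CF\|\psi\|\,\|\nh\psi\|^{1-\frac2m}\\
&\le CFV^{\frac m2-1}\bigl(\|\psi\|+\|\nh\psi\|\bigr)\\
&\le\frac3m\|\nh\psi\|^2+CmF^2V^{m-2}+CV^m .
\end{align*}
Thus \eqref{Lm} implies $\frac d{dt}V^2\lesssim mF^2+V^2$. The value $V(0)$ is bounded uniformly in $m$, since $v(0)\in L^2\cap L^\infty$. By \eqref{FL2} and Gronwall's lemma, $V^2\lesssim m$. In view of \eqref{gbound}, the proposition is proved. \qed

\section{Conclusion of the proofs of Theorems \ref{thm1} and \ref{thm2}}

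We first show that an $H^1$ estimate is enough to continue the solution of \eqref{ANS}. This is standard, and we include the proof for completeness.

\begin{lem}\label{cont}
Let $u$ solve \eqref{ANS} with $T^*<\infty$. Then one cannot have both $\nabla u\in L^\infty_T(L^2)$ and $\nh\nabla u\in L^2_T(L^2)$.
\end{lem}

\begin{proof}
Suppose that both bounds hold. Incompressibility gives $|\nabla u^3|\lesssim|\nh u|$ and $|\nabla^2u^3|\lesssim|\nh\nabla u|$. Therefore
\[
\frac12\frac d{dt}\|\nabla^2u\|^2+\|\nh\nabla^2u\|^2\lesssim\int\bigl(|\nh u||\nabla^2u|+|\nh\nabla u||\nabla u|\bigr)|\nabla^2u|\,dx .
\]
Apply \eqref{tri2}, with the vertical derivative on $\nh u$ in the first term and on $\nh\nabla u$ in the second. The right-hand side is then at most
\[
C\bigl(\|\nabla u\|\,\|\nh\nabla u\|\bigr)^{\frac12}\|\nabla^2u\|\,\|\nh\nabla^2u\| .
\]
Young's inequality and Gronwall's lemma give $\nabla^2u\in L^\infty_T(L^2)$ and $\nh\nabla^2u\in L^2_T(L^2)$. By Lemma \ref{embed}, $\nabla u\in L^2_T(L^\infty)$. This contradicts \eqref{BKM}.
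\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
Suppose that the integral in \eqref{crit1} is finite. In the frame of Section 2 we are in Case A, and Proposition \ref{prop1} applies. It remains to estimate $Du$. By \eqref{w},
\begin{align*}
\frac12\frac d{dt}\|Du\|^2+\|\pa_2Du\|^2+\mu\|D^2u\|^2&=-\int\bigl(Dw\cdot\nh u+Du^3\,Du\bigr)\cdot Du\,dx\\
&\lesssim\int|\nh u||Du|^2dx .
\end{align*}
We use \eqref{tri2} in the variables $y$, with $f=h=Du$ and $g=\nh u$. Since $X$ is bounded, the right-hand side is at most
\[
CX^{\frac12}K\,\|Du\|\,\|D^2u\|^{\frac12}\le\frac\mu2\|D^2u\|^2+C(1+K^2)\bigl(1+\|Du\|^2\bigr).
\]
Gronwall's lemma and Proposition \ref{prop1} show that $\nabla u\in L^\infty_T(L^2)$, and that $\pa_2\nabla u$ and $D\nabla u$ belong to $L^2_T(L^2)$. In the original frame, these are the two bounds excluded by Lemma \ref{cont}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
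Suppose that \eqref{crit2} fails, so that Proposition \ref{prop3} applies. Set $E=3+\|\nabla u\|^2$ and $R=\|\nh\nabla u\|$. Then
\[
\frac12\frac{dE}{dt}+R^2=-\sum_{i,k=1}^3\int\pa_ku^i\,(\pa_iu\cdot\pa_ku)\,dx .
\]
Each term contains a factor which is a horizontal derivative of $u$. For $i=k=3$ this is because $\pa_3u^3=-\dive_\h\uh$. We integrate this derivative by parts and use Young's inequality, which gives
\begin{equation}\label{H1}
\frac{dE}{dt}+R^2\lesssim\|u\|_{L^\infty}^2E .
\end{equation}

Let $N=(E+R)^4$ and $m=\log N\ge4$. Let $u_N$ be a smooth truncation of $u$ to the frequencies $|\xi|\le N$. Bernstein's inequality and Proposition \ref{prop3} give
\[
\|u_N\|_{L^\infty}\lesssim N^{\frac3m}\|u\|_{L^m}\lesssim\sqrt{\log N}.
\]
Lemma \ref{embed} gives $\|u-u_N\|_{L^\infty}\lesssim N^{-1/4}(E+R)\le1$. Hence \eqref{H1} becomes
\[
\frac{dE}{dt}+R^2\lesssim E\log(E+R)\le E\log E+R .
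\]
After absorbing $R$, we find that $E$ is bounded and $R\in L^2(0,T^*)$. This contradicts Lemma \ref{cont}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that the integral in \eqref{crit3} is finite. By Proposition \ref{prop2}, $\pa_3u\in L^\infty_T(L^\infty)$. The horizontal components of $\curl u$ are $\pa_2u^3-\pa_3u^2$ and $\pa_3u^1-\pa_1u^3$, so they belong to $L^1_T(L^\infty)$. For the vertical component, we estimate \eqref{omega} in $L^m$ and let $m\to\infty$. This gives
\[
\|\omega(t)\|_{L^\infty}\le\|\omega(0)\|_{L^\infty}+C\int_0^t\|\nabla u^3\|_{L^\infty}\bigl(1+\|\omega\|_{L^\infty}\bigr)dt' .
\]
By Gronwall's lemma, $\omega\in L^\infty_T(L^\infty)$. Thus $\curl u\in L^1_T(L^\infty)$, which contradicts \eqref{BKM}.
\end{proof}

\end{document}
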